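# Hermitian forms and the Hodge standard conjecture for abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milne showed that the Hodge conjecture for complex CM abelian varieties implies, for abelian varieties in every characteristic, the Hodge standard conjecture and the equality of numerical and $\ell$-adic homological equivalence. We give a short proof from classical facts about $H^1$. It uses no categories of motives, and it does not lift the given variety to characteristic zero. The Tate conjecture over finite fields, an input to Milne's proof, is a by-product of this one.

1. Hermitian forms on modules
2. Positivity on abelian varieties over finite fields
3. The standard conjecture of Hodge type

References

## Introduction

Let $A$ be an abelian variety of dimension $n$ over an algebraically closed field, and let $L$ be the $\ell$-adic class of an ample divisor. A class $x$ of degree $2r\le n$ is *primitive* if $L^{n-2r+1}x=0$. The *Hodge standard conjecture* (Grothendieck 1969) predicts that
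$$(-1)^r\langle L^{n-2r}\,x\cdot x\rangle>0$$
for every nonzero primitive algebraic class $x$. Over $\mathbb C$ this is a case of the Hodge–Riemann relations.

Milne (2002, Theorem 3.3) deduced the conjecture in all characteristics, together with the equality of numerical and homological equivalence, from the Hodge conjecture for complex abelian varieties of CM-type. A proof of that hypothesis has recently been released (OpenAI 2026). We make no use of it: our subject is Milne's implication, which is Theorem 3.2 below.

The existing proof, which is also the one presented in the recent report Milne 2026, has two stages. The first proves the Tate conjecture for abelian varieties over finite fields. It constructs categories of Lefschetz motives, computes their fundamental groups, and shows that the Serre group meets the Lefschetz group in the Weil-number torus (Milne 1999a, 1999b). The second realizes abelian motives over $\overline{\mathbb F}_p$ as a quotient of the Tannakian category of CM motives, and descends a polarization to the quotient. Along the way it uses the semisimplicity theorem of Jannsen (1992), the lifting theorem of Zink (1983), and the Lefschetz standard conjecture for abelian varieties.

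The proof given here needs none of these results. We add to $A$ an auxiliary factor $B_0$, the reduction of a CM abelian variety, and work in the tensor power $H^1(A\times B_0)^{\otimes 2r}$ instead of the exterior power. Endomorphisms then act independently on the $2r$ factors. By Tate's theorem on endomorphisms, the tensor power is a sum of distinct simple modules, indexed by tuples of Frobenius eigenvalues. By the positivity of the Rosati involution, the sign of the intersection form on such a module can be read off from a single vector (Proposition 1.1). A counting argument (Lemma 2.1) finds, in each relevant module, a vector that comes from Hodge classes in characteristic zero, and Riemann's relations give its sign.

Several ingredients are borrowed. The idea of combining a sign from characteristic zero with Rosati positivity is Milne's (2002, §2), as is the use of one variety containing all CM-types of a given field. Choosing a CM-type with prescribed slopes is a step in the Honda–Tate theorem (Honda 1968, Tate 1971). Lemma 2.1 makes $2r$ such choices at once, by the wrap-around rule of scheduling theory (McNaughton 1959). The resulting Hodge classes are the Weil classes used by Deligne (1982, §5) and André (1992). Cohomology is decomposed under endomorphisms in order to study numerical equivalence in Clozel 1999, and signs are tested on small summands through CM liftings in Ancona 2021 and Agugliaro 2025. Broe (2026) treats Tate classes on fourfolds by means of Weil classes on an auxiliary variety.

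**Notation and conventions.** We write $\mathbb Q^{\rm al}$ for the field of algebraic numbers in $\mathbb C$, and $\iota$ for complex conjugation. Given a prime $p$, we choose a place $w\mid p$ of $\mathbb Q^{\rm al}$, with residue field $\mathbb F$.

Fix a prime $\ell$ different from the characteristic and an embedding $\mathbb Q_\ell\hookrightarrow\mathbb C$. Put $H^*(X)=H^*_{\text{ét}}(X,\mathbb Q_\ell)\otimes_{\mathbb Q_\ell}\mathbb C$, and write $\langle\ \rangle$ for the trace in top degree. Tate twists are removed by choosing a generator of $\mathbb Z_\ell(1)$; over $\mathbb Q^{\rm al}$ and $\mathbb F$ we take $(\exp(2\pi\sqrt{-1}/\ell^j))_j$ and its reduction. An *algebraic class* is the class of a cycle with rational coefficients.

If an abelian variety $B$ over $\mathbb Q^{\rm al}$ has good reduction $B_0$ at $w$, we identify $H^*(B(\mathbb C),\mathbb C)$ with $H^*(B_0)$ by the comparison and base change theorems. This respects products, traces and homomorphisms. It takes algebraic classes to algebraic classes, because a cycle on $B_{\mathbb C}$ is algebraically equivalent to one over $\mathbb Q^{\rm al}$, which can be reduced (Fulton 1998, §20.3).

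For an abelian variety $X$ of dimension $n\geq 1$ with ample class $L$, we have $H^*(X)=\bigwedge^*H^1(X)$. Define
$$\psi(u,v)=\langle L^{n-1}uv\rangle,\qquad u,v\in H^1(X).$$
There is a basis $a_1,b_1,\dots,a_n,b_n$ of $H^1(X)$ with $L=\sum a_ib_i$. Put $\delta=\langle a_1b_1\cdots a_nb_n\rangle=\langle L^n\rangle/n!>0$. Then
$$\psi(a_i,b_i)=-\psi(b_i,a_i)=(n-1)!\,\delta,\tag{0.1}$$
and $\psi$ vanishes on all other pairs of basis vectors. Thus $\psi$ is a multiple of the form dual to the Weil pairing of $L$. On a product, equipped with the sum of ample classes from the factors, $\psi$ restricts to a positive multiple of the form of each factor.

We use the following classical theorems.

**(0.2)** (Riemann.) Over $\mathbb C$, if $e\ne0$ is a Betti class of type $(1,0)$, then $\sqrt{-1}\,\psi(e,\bar e)>0$. If $e$ has type $(0,1)$, then $\sqrt{-1}\,\psi(e,\bar e)<0$.

**(0.3)** (Weil 1948; Mumford 1970, §§20–21.) Let $\operatorname{End}(X)\otimes\mathbb Q$ act on $H^1(X)$ by pullback. The Rosati involution $\dagger$ of $L$ is adjunction with respect to $\psi$. The form $(f,g)\mapsto\operatorname{Tr}(g^\dagger f\mid H^1(X))$ is symmetric, rational-valued and positive-definite.

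**(0.4)** (Weil 1948; Tate 1966.) Let $X/\mathbb F$ be given a model over $\mathbb F_q$. The eigenvalues $\pi$ of Frobenius on $H^1(X)$ form a Galois-stable set of algebraic integers with $\pi\bar\pi=q$. The space $H^1(X)$ is the sum of the eigenspaces $V_\pi$, and pullback maps $\operatorname{End}_{\mathbb F_q}(X)\otimes\mathbb C$ bijectively onto $\prod_\pi\operatorname{End}(V_\pi)$.

The remaining arithmetic input, the Shimura–Taniyama formula, is stated in Section 2.

## 1. Hermitian forms on modules

Let $U$ be a finite-dimensional complex vector space with a symmetric bilinear form $\beta$. Let $Z\subset U$ be a $\mathbb Q$-subspace on which $\beta$ takes rational values, and let $T$ be its complex span. We do not assume that $Z\otimes\mathbb C\to T$ is injective. Nevertheless, the formula
$$h\Big(\sum c_iz_i,\ \sum c'_jz_j\Big)=\sum c_i\,\overline{c'_j}\,\beta(z_i,z_j),\qquad z_i\in Z,$$
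defines a hermitian form $h$ on $T$ that agrees with $\beta$ on $Z$. Indeed, the right side vanishes if $\sum c_iz_i=0$, and by hermitian symmetry it also vanishes if $\sum c_j'z_j=0$.

**Proposition 1.1.** *Let $E$ be a $\mathbb Q$-algebra with involution $\dagger$ that acts on $U$ and preserves $Z$. Assume:*

(a) *$\beta(ax,y)=\beta(x,a^\dagger y)$ for $a\in E$, and $(a,b)\mapsto\operatorname{Tr}_U(b^\dagger a)$ is a positive-definite rational symmetric form on $E$;*

(b) *the action identifies $E\otimes\mathbb C$ with $\prod_j\operatorname{End}(U_j)$ for some decomposition $U=\bigoplus_jU_j$ into nonzero subspaces.*

*Then $T$ is a sum of some of the $U_j$. If each $U_j\subset T$ contains a vector $y$ with $h(y,y)>0$, then $\beta$ is positive-definite on $Z$.*

*Proof.* Put $R=E\otimes\mathbb C$ and extend $\dagger$ antilinearly, so that $h(ax,y)=h(x,a^\dagger y)$ for all $a\in R$. The $U_j$ are pairwise nonisomorphic simple $R$-modules, and so the submodule $T$ is a sum of some of them.

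In particular, $T$ is isomorphic to a left ideal of $R$. Restricting the positive-definite hermitian form $\operatorname{Tr}_U(b^\dagger a)$ to this ideal gives an inner product on $T$ with $(ax,y)=(x,a^\dagger y)$.

Write $h(x,y)=(Sx,y)$. The operator $S$ is self-adjoint and commutes with $R$. By Schur's lemma it acts on each $U_j\subset T$ as a scalar, which equals $h(y,y)/(y,y)$ for any nonzero $y\in U_j$. If these scalars are all positive, then $h$ is positive-definite. $\square$

## 2. Positivity on abelian varieties over finite fields

Let $K\subset\mathbb Q^{\rm al}$ be a CM-field, Galois over $\mathbb Q$ with group $G$, such that $\iota v\ne v$ for every place $v\mid p$ of $K$. Let $d$ be the common local degree $[K_v:\mathbb Q_p]$. The sets
$$G_v=\{\sigma\in G:\ \sigma v=w|_K\}$$
partition $G$, each has $d$ elements, and $\iota G_v=G_{\iota v}$.

A *slope function* is a function $s$ from the places $v\mid p$ to $\{0,1,\dots,d\}$ such that $s(v)+s(\iota v)=d$. A *CM-type* is a subset $\Phi$ with $G=\Phi\sqcup\iota\Phi$. It has the slope function $s_\Phi(v)=|\Phi\cap G_v|$.

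For each CM-type $\Phi$ there is an abelian variety $B_\Phi$ over $\mathbb Q^{\rm al}$ with complex multiplication by $K$ of type $\Phi$. The space $H^1(B_\Phi(\mathbb C),\mathbb C)$ has a basis $(e_{\Phi,\sigma})_{\sigma\in G}$ such that $K$ acts on $e_{\Phi,\sigma}$ through $\sigma$. The vector $e_{\Phi,\sigma}$ has type $(1,0)$ if $\sigma\in\Phi$, and type $(0,1)$ otherwise. The variety $B_\Phi$ has good reduction at $w$. The reduction has a model over some $\mathbb F_q$ whose Frobenius is an element $\pi_\Phi\in K$, and the *Shimura–Taniyama formula* says that
$$d\cdot\operatorname{ord}_v(\pi_\Phi)/\operatorname{ord}_v(q)=s_\Phi(v)\qquad(v\mid p).$$
For these facts, see Tate 1971, Lemmes 4 and 5.

**Lemma 2.1.** *Let $s_1,\dots,s_{2r}$ be slope functions whose sum is the constant $rd$. There are CM-types $\Phi_1,\dots,\Phi_{2r}$ with $s_{\Phi_i}=s_i$ such that every $\sigma\in G$ lies in $\Phi_i$ for exactly $r$ indices $i$.*

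*Proof.* Choose one place $v$ from each pair $\{v,\iota v\}$. Arrange the $d$ elements of $G_v$ in a circle, and go round it $r$ times. Cut the resulting list into consecutive pieces of lengths $s_1(v),\dots,s_{2r}(v)$. No piece contains a repetition, because $s_i(v)\le d$.

Let $\Phi_i\cap G_v$ be the $i$th piece, and put $\Phi_i\cap G_{\iota v}=\iota(G_v\smallsetminus\Phi_i)$. This defines CM-types with the required slope functions. An element of $G_v$ lies in $r$ of them, and its conjugate lies in the other $r$. $\square$

Let $X$ be an abelian variety of dimension $n\ge1$ over any algebraically closed field, with ample class $L$, and let $m=2r\ge2$. Regard $H^1(X)^{\otimes m}$ as a Künneth summand of $H^m(X^m)$, and let $Z(X)$ be the $\mathbb Q$-space of algebraic classes lying in it. The form $\beta=\psi^{\otimes m}$ on $H^1(X)^{\otimes m}$ is symmetric. Since $m(m-1)/2\equiv r\pmod 2$, the sign rule for cup products gives
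$$\beta(x,y)=(-1)^r\langle M\,x\,y\rangle,\qquad M=\prod_{i=1}^m\operatorname{pr}_i^*L^{n-1}.\tag{$*$}$$
In particular, $\beta$ takes rational values on $Z(X)$.

**Theorem 2.2.** *Assume the Hodge conjecture for complex abelian varieties of CM-type. For every abelian variety $A$ over $\mathbb F$, every ample class $L$, and every $m=2r\geq2$, the form $\beta$ is positive-definite on $Z(A)$.*

*Proof.* *Step 1: the auxiliary factor.* Choose a model of $(A,L)$ over a finite field $\mathbb F_q$. Let $N$ be a common denominator of the numbers $\operatorname{ord}_w(\pi)/\operatorname{ord}_w(q)$, where $\pi$ runs over the Frobenius eigenvalues of $A$. Let $K$ be the field generated by these eigenvalues, the roots of $t^2-t+p$, and the $(p^N-1)$th roots of unity.

The field $K$ is Galois over $\mathbb Q$. It is a CM-field, because it is not real and $\iota$ sends each generator $x$, and each of its conjugates, to $q/x$, $p/x$ or $1/x$ respectively. The roots of $t^2-t+p$ generate an imaginary quadratic field in which $p$ splits, so $\iota v\ne v$ for all $v\mid p$. The roots of unity ensure that $N\mid d$. By (0.4), each eigenvalue $\pi$ therefore has a slope function
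$$s_\pi(v)=d\cdot\operatorname{ord}_v(\pi)/\operatorname{ord}_v(q).$$
This function does not change when $\mathbb F_q$ is enlarged.

Let $B=\prod_\Phi B_\Phi$, the product over all CM-types of $K$, and choose an ample class on $B$. Put $X=A\times B_0$, with the sum of the two ample classes. Enlarge $\mathbb F_q$ so that all the factors and their ample classes are defined over it. Then
$$V=H^1(X)=H^1(A)\oplus H^1(B(\mathbb C),\mathbb C)=\bigoplus_\pi V_\pi ,$$
where $\pi$ now runs over the eigenvalues of $A$ and the conjugates of the $\pi_\Phi$. All of these lie in $K$ and have slope functions, and $s_{\pi_\Phi}=s_\Phi$ by the Shimura–Taniyama formula.

If $s_\pi=s_{\pi'}$, then $\pi/\pi'$ has absolute value $1$ at every place of $K$, and so is a root of unity. After one more extension of $\mathbb F_q$, of degree the number of roots of unity in $K$, the eigenvalues are therefore determined by their slope functions. Since Frobenius acts on $e_{\Phi,1}$ as $\pi_\Phi$, we obtain
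$$e_{\Phi,1}\in V_\pi\quad\text{whenever}\quad s_\Phi=s_\pi.\tag{$**$}$$

*Step 2: the simple modules.* Put $U=V^{\otimes m}$ and $Z=Z(X)$, and let $T$ and $h$ be as in Section 1. Let $E$ be the $m$th tensor power of the $\mathbb Q$-algebra of operators $f^*$ on $V$, with $f\in\operatorname{End}_{\mathbb F_q}(X)\otimes\mathbb Q$. Give it the Rosati involution on each factor. It preserves $Z$, because for endomorphisms $f_i$ the operator $f_1^*\otimes\dots\otimes f_m^*$ is pullback by $f_1\times\dots\times f_m$.

Condition (a) of Proposition 1.1 follows from (0.3), since a tensor product of positive-definite forms is positive-definite. Condition (b) follows from (0.4), the summands being
$$U_{\boldsymbol\pi}=V_{\pi_1}\otimes\dots\otimes V_{\pi_m},\qquad\boldsymbol\pi=(\pi_1,\dots,\pi_m).$$

*Step 3: a positive vector in each module.* Suppose that $U_{\boldsymbol\pi}\subset T$. The space $T$ is spanned by the classes of finitely many cycles, all defined over some $\mathbb F_{q^j}$. Hence the $j$th power of Frobenius acts on $T$ as $q^{rj}$. It follows that $(\pi_1\cdots\pi_m)^j=q^{rj}$, and so $\sum_i s_{\pi_i}=rd$.

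Choose CM-types $\Phi_1,\dots,\Phi_m$ for the functions $s_{\pi_i}$ by Lemma 2.1, and put
$$y_\sigma=e_{\Phi_1,\sigma}\otimes\dots\otimes e_{\Phi_m,\sigma}\qquad(\sigma\in G).$$
By $(**)$, the vector $y_1$ lies in $U_{\boldsymbol\pi}$.

The field $K$ acts on each factor of the rational vector space
$$H^1(B_{\Phi_1}(\mathbb C),\mathbb Q)\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q} H^1(B_{\Phi_m}(\mathbb C),\mathbb Q)\subset H^m(B^m(\mathbb C),\mathbb Q).$$
Let $W$ be the subspace on which these $m$ actions coincide. Then $W\otimes\mathbb C$ has the basis $(y_\sigma)_{\sigma\in G}$. By the choice of the $\Phi_i$, every $y_\sigma$ has type $(r,r)$. Thus $W$ consists of Hodge classes on the CM abelian variety $B^m$. They are algebraic by hypothesis, and reduction gives $W\subset Z$.

Write $y_1=\sum c_jz_j$ with $z_j\in W$. Its conjugate in Betti cohomology is $\bar y_1=\sum\bar c_jz_j$. The definition of $h$ now gives
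$$h(y_1,y_1)=\beta(y_1,\bar y_1)=\prod_{i=1}^{2r}\psi\big(e_{\Phi_i,1},\ \overline{e_{\Phi_i,1}}\big).$$
By (0.2), $r$ of the factors are positive multiples of $-\sqrt{-1}$, and the other $r$ are positive multiples of $\sqrt{-1}$. Hence $h(y_1,y_1)>0$.

Proposition 1.1 shows that $\beta$ is positive-definite on $Z(X)$. Pullback along $X^m\to A^m$ embeds $Z(A)$ in $Z(X)$ and multiplies $\beta$ by a positive constant, which proves the theorem. $\square$

## 3. The standard conjecture of Hodge type

Let $A$ be an abelian variety of dimension $n$ over an algebraically closed field $k$, with ample class $L$. For $m=2r\ge2$, define $\alpha\colon H^m(A)\to H^1(A)^{\otimes m}$ by
$$\alpha(u_1\cdots u_m)=\sum_{\tau\in\mathfrak S_m}\operatorname{sgn}(\tau)\,u_{\tau(1)}\otimes\dots\otimes u_{\tau(m)},\qquad u_i\in H^1(A).$$
The restriction of $\alpha(x)$ to the diagonal of $A^m$ is $m!\,x$, and so $\alpha$ is injective. For $I\subset\{1,\dots,m\}$, let $\mu_I\colon A^m\to A$ be the sum of the coordinates indexed by $I$.

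**Lemma 3.1.** (a) *We have $\alpha=\sum_I(-1)^{m-|I|}\mu_I^*$. In particular, $\alpha$ maps algebraic classes into $Z(A)$.*

(b) *If $m\le n$, there is a constant $c>0$ such that, for all primitive $x,y\in H^m(A)$,*
$$(-1)^r\langle L^{n-m}xy\rangle=c\,\beta(\alpha x,\alpha y).$$

*Proof.* (a) On $H^1(A)$ we have $\mu_I^*=\sum_{i\in I}\operatorname{pr}_i^*$. Therefore $\mu_I^*(u_1\cdots u_m)$ is the sum of the products $\operatorname{pr}_{f(1)}^*u_1\cdots\operatorname{pr}_{f(m)}^*u_m$ over all maps $f\colon\{1,\dots,m\}\to I$. By inclusion–exclusion, the alternating sum over $I$ retains exactly the terms in which $f$ is a permutation. These add up to $\alpha(u_1\cdots u_m)$.

(b) Both sides are invariant under the group $\operatorname{Sp}_{2n}(\mathbb C)$ of automorphisms of $H^1(A)$ that fix $L$. The primitive part of $\bigwedge^mH^1(A)$ is an irreducible representation of this group (Bourbaki 1975, VIII, §13, no. 3). Its invariant bilinear forms thus make up a space of dimension at most one, and it suffices to find one pair $x,y$ on which both forms are positive.

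In the basis of (0.1), take the primitive classes $x=a_1\cdots a_m$ and $y=b_1\cdots b_m$. Then $xy=(-1)^r a_1b_1\cdots a_mb_m$, and
$$(-1)^r\langle L^{n-m}xy\rangle=(n-m)!\,\delta>0,\qquad\beta(\alpha x,\alpha y)=m!\,\big((n-1)!\,\delta\big)^m>0.\qquad\square$$

**Theorem 3.2.** *Assume the Hodge conjecture for complex abelian varieties of CM-type. Let $A$ be an abelian variety over an algebraically closed field $k$, and let $\ell\ne\operatorname{char}k$. Then:*

(a) *a cycle on $A$ with rational coefficients is numerically trivial if and only if its $\ell$-adic class is zero;*

(b) *$A$ satisfies the Hodge standard conjecture in $\ell$-adic cohomology, for every ample class $L$.*

*Proof.* Both statements are clear in codimension $0$. Let $x$ be a nonzero algebraic class of codimension $r\ge1$. By Lemma 3.1(a), $z=\alpha(x)$ is a nonzero element of $Z(A)$. We claim that $\beta(z,z)>0$.

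Over a suitable finitely generated $\mathbb Z[1/\ell]$-subalgebra of $k$, the pair $(A,L)$ extends to an abelian scheme with a relatively ample line bundle, and the components of a cycle representing $x$ extend to flat closed subschemes. Let $A_0$ be the geometric fibre at a closed point. The residue field of that point is finite, of characteristic different from $\ell$. Specialization is a ring isomorphism $H^*(A)\to H^*(A_0)$ that respects traces and the classes of flat families of cycles (Deligne 1977, [Cycle], §2). It takes $z$ to a nonzero element of $Z(A_0)$ and preserves $\beta$, so the claim follows from Theorem 2.2.

If $2r\le n$ and $x$ is primitive, Lemma 3.1(b) gives $(-1)^r\langle L^{n-2r}x\cdot x\rangle>0$. This proves (b).

For arbitrary $x\neq0$, formula $(*)$, Lemma 3.1(a) and the projection formula give
$$0<\beta(z,z)=(-1)^r\sum_I(-1)^{m-|I|}\big\langle x\cdot\mu_{I*}(Mz)\big\rangle .$$
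The classes $\mu_{I*}(Mz)$ are algebraic, and so $x$ is not numerically trivial. Conversely, a homologically trivial cycle is always numerically trivial. This proves (a). $\square$

**Remark 3.3.** Under the same hypothesis, the proof recovers the main theorem of Milne 1999b: the Tate classes on an abelian variety $A$ over $\mathbb F$ are spanned by algebraic classes. Indeed, Step 3 produces a nonzero vector of $U_{\boldsymbol\pi}\cap T$ whenever $\sum s_{\pi_i}=rd$, and so all such $U_{\boldsymbol\pi}$ lie in $T$. If the $j$th power of Frobenius acts on $x\in H^{2r}(A)$ as $q^{rj}$ for some $j\geq1$, then $\alpha(x)$ lies in their sum. Pulling back along the diagonal map $A\to A^m\subset X^m$ shows that $x$ is in the complex span of the algebraic classes. If $x$ has coefficients in $\mathbb Q_\ell$, it is then in their $\mathbb Q_\ell$-span.

**Remark 3.4.** The proof also recovers the unconditional result of Milne 2002, 3.7–3.8. Call a class *Lefschetz* if it lies in the $\mathbb Q$-algebra generated by divisor classes. Such classes are preserved by pullback and specialization, so we may repeat the argument with $Z(X)$ replaced by its subspace of Lefschetz classes. Only Step 3 changes.

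An element of $Z$ equals its own Künneth component of degree $(1,\dots,1)$. It is therefore a linear combination of products of $r$ tensors in $V\otimes V$, placed in disjoint pairs of positions, each tensor being a Künneth component of a divisor class. If $U_{\boldsymbol\pi}\subset T$, one such product has a nonzero component in $U_{\boldsymbol\pi}$. The action of Frobenius then shows that $s_{\pi_i}+s_{\pi_j}=d$ for each of its pairs $\{i,j\}$.

Apply Lemma 2.1 with $r=1$ to each pair separately. The space $W$ attached to a pair consists of divisor classes, by the Lefschetz $(1,1)$ theorem. Each $y_\sigma$ is, up to sign, a product of vectors from the complexifications of these spaces. Hence the space $W$ attached to $\Phi_1,\dots,\Phi_m$ consists of Lefschetz classes, and $W\subset Z$ without any hypothesis. Thus the positivity in Theorem 3.2(b) holds unconditionally for Lefschetz classes, and so for every abelian variety whose algebraic classes are all Lefschetz.
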